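\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bd}{\mathsf d}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}
\title{Higher Hochschild cohomology of separable C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bounded Hochschild cohomology groups $H^n(A,A)$ of a C*-algebra are the higher analogues of its space of derivations modulo inner derivations. For von Neumann algebras they all vanish, as Kadison and Ringrose conjectured. For C*-algebras, nonvanishing is known in degrees one and two, but no example seems to have been known in any degree $n\geq3$.

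We give a condition on the spectrum of a separable C*-algebra $A$ which forces
\[
H^n(A,A)\neq0\quad\text{for every }n\geq1 .
\]
It holds for the full group algebra $C^*(\mathbb F_2)$, for continuous functions from $[0,1]$ to the Toeplitz algebra, for a unital AF algebra with a single nontrivial ideal, and for every separable $\mathcal Z$-stable C*-algebra whose primitive spectrum is not $T_1$. Under this condition, for every $n\geq2$ the group $H^n(A,A)$ is not Hausdorff and $E_1$ is Borel reducible to the relation of being cohomologous. In particular, $H^n(A,A)$ does not embed definably into any group with a Polish cover.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derivations of a C*-algebra $A$ modulo the inner ones form the first of the bounded Hochschild cohomology groups $H^n(A,A)$, whose study goes back to Kadison--Ringrose \cite{KR} and Johnson \cite{J72}. The next two groups control perturbations of the product of $A$ \cite{J77,RT}. The guiding problem of the subject has been whether these groups vanish. For von Neumann algebras this is the Kadison--Ringrose conjecture. After a long series of partial results (see \cite{CES,SS}), it was proved in the recent preprint \cite{OAI}.

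For separable C*-algebras the first degree is well understood. Sakai \cite{Sa} showed that simple unital C*-algebras have only inner derivations. Elliott \cite{Ell} and Akemann--Pedersen \cite{AP} determined the separable C*-algebras all of whose derivations are implemented by multipliers. Their theorem shows in particular that a nonsimple primitive quotient always gives rise to an outer derivation. Lupini \cite{Lu} proved that, as soon as there is an outer derivation, the relation $E_0^{\N}$ is Borel reducible to equivalence of derivations. In the unital case he measured the complexity of $H^1(A,A)$ by a countable (fractional) ordinal, the \emph{derivation length}, using the theory of groups with a Polish cover.

Much less is known in higher degrees. Johnson \cite{J77} proved that $H^2$ and $H^3$ vanish for separable unital commutative C*-algebras. Obstructions in degree two appear for $C([0,1],\mathcal K)$, where $\mathcal K$ denotes the compact operators, in Johnson's perturbation counterexample \cite{J82} and in Brown's work on quasi-multipliers \cite{Br}. We know of no earlier example of a C*-algebra with $H^n(A,A)\neq0$ for some $n\geq3$.

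We prove that the C*-algebra version of the Kadison--Ringrose conjecture fails in all degrees at once, and for a large class of algebras. Say that an irreducible representation $\rho$ of $A$ has \emph{large boundary} if some proper quotient of $\rho(A)$ has uncountably many inequivalent irreducible representations. If $A$ is separable and has uncountably many inequivalent irreducible representations with large boundary, then
\[
H^n(A,A)\neq0\quad\text{for every }n\geq1
\]
(Theorem \ref{Theorem:main}). Examples are
\[
C^*(\mathbb F_2),\qquad C^*(\mathbb Z\wr\mathbb Z),\qquad C([0,1],\mathcal T),\qquad (\mathcal K+\mathbb C1)\otimes M_{2^\infty},
\]
where $\mathcal T$ is the Toeplitz algebra. The third is of type I, and the fourth is an AF algebra with exactly one nontrivial ideal. For separable algebras that absorb the Jiang--Su algebra $\mathcal Z$, a single nonsimple primitive quotient suffices (Corollary \ref{Corollary:Z-stable}). For these algebras, this part of the Akemann--Elliott--Pedersen theorem therefore holds in every degree.

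The higher groups are also more complicated than the first. Under the same hypothesis, for $n\geq2$ the relation $E_1$ is Borel reducible to the relation of being cohomologous. Hence $n$-cocycles cannot be classified by the orbits of a Polish group action, and the framework in which the derivation length is defined does not extend to $H^n(A,A)$ (Corollary \ref{Corollary:cover}). Our condition is only sufficient. It is never satisfied when the primitive spectrum is $T_1$, and we make no assertion about that case.

The proof rests on a finite-dimensional obstruction. A primitive with values in $A$ cannot anticipate how a cocycle will behave far out along a dense sequence of $A$. We isolate this constraint in a finite chain complex, and construct cocycles all of whose nonanticipating primitives have large norm. In degree two this amounts to the unboundedness of triangular truncation \cite{KP}, and is in the spirit of \cite{J82,Br}. The new ingredient is an operation that raises the degree by one, by arranging many copies of an obstruction one after another and mixing them with a Hilbert matrix.

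The paper is arranged as follows. Section \ref{Section:cohomology} contains the definitions and the examples. The finite obstructions are built in Section \ref{Section:models}. Section \ref{Section:configurations} extracts from our hypothesis the representations and approximate intertwiners that we need. In Section \ref{Section:cocycles} these are used to turn finite models into cocycles on $A$, and in Section \ref{Section:primitives} we bound the norms of their primitives from below. The main theorem is deduced in Section \ref{Section:nonvanishing}.

\section{Cohomology and spectra}\label{Section:cohomology}

This section fixes notation and introduces the class of algebras to be studied. Throughout, $A$ is a separable C*-algebra, ideals are closed and two-sided, and $\N=\{1,2,\ldots\}$. We let $A$ act on the space $\cH$ of its universal representation, and put $\widetilde A=A+\mathbb C1_{\cH}$. A state $\omega$ has GNS representation $\rho_\omega$ and cyclic vector $\zeta_\omega\in\cH$. Two pure states are \emph{inequivalent} if their GNS representations are. Standard facts on C*-algebras can be found in \cite{Ped}.

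\subsection{Cochains}

An $n$-\emph{cochain} is a bounded $n$-linear map $A^n\to A$, and a $0$-cochain is an element of $A$. The coboundary of an $(n-1)$-cochain $\psi$ is
\begin{equation}\label{eq:coboundary}
\begin{split}
\partial\psi(a_1,\ldots,a_n)={}&a_1\psi(a_2,\ldots,a_n)+\sum_{k=1}^{n-1}(-1)^k\psi(a_1,\ldots,a_ka_{k+1},\ldots,a_n)\\
&+(-1)^n\psi(a_1,\ldots,a_{n-1})a_n ,
\end{split}
\end{equation}
and $\psi$ is called a \emph{primitive} of $\partial\psi$. The group $H^n(A,A)$ is the quotient of the space $Z^n(A,A)$ of $n$-cocycles by the subspace of coboundaries. Closed balls of $Z^n(A,A)$ are Polish spaces in the topology of pointwise norm convergence.

The relation $E_1$ on $(2^{\N})^{\N}$ identifies two sequences of elements of $2^{\N}$ when they agree from some term on. By a theorem of Kechris and Louveau \cite{KL}, $E_1$ is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.

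\subsection{Property LB}

\begin{definition}\label{Definition:LB}
An irreducible representation $\rho$ of $A$ has \emph{large boundary} if $\rho(A)$ has a nonzero ideal $K$ such that $\rho(A)/K$ has uncountably many inequivalent irreducible representations. The algebra $A$ has \emph{Property LB} if it has uncountably many inequivalent irreducible representations with large boundary.
\end{definition}

If a quotient of $A$ has Property LB, then clearly so does $A$.

\begin{proposition}\label{Proposition:examples}
The following C*-algebras have Property LB:
\begin{enumerate}
\item $C([0,1],\mathcal T)$;
\item $C^*(G)$ for every countable group $G$ that has $\mathbb Z\wr\mathbb Z$ as a quotient, in particular $C^*(\mathbb F_2)$;
\item $A\otimes_{\min}B$, whenever $A$ is separable, $\mathrm{Prim}(A)$ is not $T_1$, and $B$ is separable, simple, and not of type I.
\end{enumerate}
\end{proposition}

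\begin{proof}
(1) The point evaluations are inequivalent irreducible representations with image $\mathcal T$, and $\mathcal T/\mathcal K\cong C(\mathbb T)$.

(2) For $z\in\mathbb T\setminus\{1\}$, send the two standard generators of $\mathbb Z\wr\mathbb Z$ to the bilateral shift on $\ell_2(\mathbb Z)$ and to $1+(z-1)p_0$, where $p_0$ is the projection onto the zeroth basis vector. The C*-algebra they generate contains $\mathcal K$, and its quotient by $\mathcal K$ is $C(\mathbb T)$. The spectrum of the second generator recovers $z$.

(3) There are an irreducible representation $\rho$ of $A$ and an irreducible representation $\rho'$ of $\rho(A)$ with nonzero kernel $K$. By Glimm's theorem \cite{Gl}, $B$ has uncountably many inequivalent irreducible representations $\pi$. The representations $\rho\otimes\pi$ are irreducible and inequivalent, and each has image isomorphic to $\rho(A)\otimes_{\min}B$. The representations $\rho'\otimes\pi$ of this image are irreducible, inequivalent, and zero on $K\otimes_{\min}B$.
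\end{proof}

\subsection{Excision}\label{Subsection:excision}

Let $\varphi$ be a pure state of $A$. By \cite[Proposition 2.2]{AAP} there is a decreasing net $(e_\alpha)$ of positive contractions in $A$ such that $\varphi(e_\alpha)=1$ and
\[
\|e_\alpha ae_\alpha-\varphi(a)e_\alpha^2\|\to0\qquad(a\in A).
\]
We say that this net \emph{excises} $\varphi$. It has the following two properties.
\begin{itemize}
\item[(E1)] $\|ae_\alpha\|^2\to\varphi(a^*a)$ for every $a\in\widetilde A$.
\item[(E2)] Let $\rho$ be irreducible. If a unit vector $\theta$ implements $\varphi$ in $\rho$, then $\rho(e_\alpha)$ converges strongly to the projection onto $\mathbb C\theta$. If there is no such vector, it converges strongly to $0$.
\end{itemize}
The first is immediate. For the second, the strong limit $e$ satisfies $e\rho(a)e=\varphi(a)e^2$, so every unit vector in its range implements $\varphi$. Such a vector is unique up to a scalar, and is fixed by every $\rho(e_\alpha)$.

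\section{Finite models}\label{Section:models}

Here we construct the finite-dimensional obstructions. All vector spaces in this section are real.

\subsection{Chains}

Fix $m\in\N$ and put $X=\{0,1\}^m$. We think of the coordinates $1,\ldots,m$ as times. Let $\cF=\mathbb R^X$ with the supremum norm, and let $\cF_t$ be the subspace of functions that depend only on the first $t$ coordinates. A \emph{labelled set} is a finite set $I$ with a map $i\mapsto x_i\in X$, not necessarily injective. A function $f\in\cF$ acts on $\ell_2(I)$ by $fe_i=f(x_i)e_i$.

Let $I$ and $I'$ be labelled sets, whose elements we call \emph{rows} and \emph{columns}. The space of $k$-\emph{chains} is
\[
\mathsf C_k=\textstyle\bigwedge^k(\cF/\mathbb R1)\otimes\ell_2(I)\otimes\ell_2(I').
\]
We write $[f_1,\ldots,f_k;\eta,\xi]$ for $(f_1\wedge\cdots\wedge f_k)\otimes\eta\otimes\xi$, and $f\wedge c$ for the chain obtained from $c$ by inserting $f$ in front. Such a tensor is \emph{elementary} if $f_1,\ldots,f_k,\eta,\xi$ all have norm at most $1$. We norm $\mathsf C_k$ so that its unit ball is the convex hull of the elementary chains. The boundary map is
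\[
\bd[f_1,\ldots,f_k;e_i,e_j]=\sum_{l=1}^k(-1)^{l-1}\bigl(f_l(x_i)-f_l(x_j)\bigr)[f_1,\ldots,\widehat{f_l},\ldots,f_k;e_i,e_j].
\]

\begin{definition}
The space $\mathsf N_k$ of \emph{null chains} is spanned by the chains $[f_1,\ldots,f_k;e_i,e_j]$ for which there is a time $t$ with $x_i(t)\neq x_j(t)$ and $f_1,\ldots,f_k\in\cF_{t-1}$.
\end{definition}

For $\xi\in\ell_2(I')$ let $F(\xi)=\{x_j:\xi(j)\neq0\}$. An elementary chain $[f_1,\ldots,f_k;\eta,\xi]$ is \emph{reduced} if $\|\xi\|=1$ and every $f_l$ vanishes on $F(\xi)$. The next lemma is an instance of the standard decoupling by random subsets.

\begin{lemma}\label{Lemma:reduced}
Every $c\in\mathsf C_k$ is a nonnegative combination of reduced chains whose coefficients add up to at most $8^k\|c\|$.
\end{lemma}

\begin{proof}
We may assume that $c=[f_1,\ldots,f_k;\eta,\xi]$ is elementary. If $S$ is a uniformly random subset of $X$, then
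\[
f-f(x_j)1=4\,\E\bigl[1_{X\setminus S}(x_j)\,(f1_S-f(x_j)1_S)\bigr]
\]
for every $f\in\cF$ and every column $j$. Expand $\xi$ in the basis and apply this identity in each slot, with independent sets $S_1,\ldots,S_k$. This gives
\[
c=4^k\,\E\sum_{D\subseteq\{1,\ldots,k\}}(-1)^{|D|}[f_1^D,\ldots,f_k^D;\eta,\xi^D],
\]
where $f_l^D=1_{S_l}$ for $l\in D$, $f_l^D=f_l1_{S_l}$ for $l\notin D$, and
\[
\xi^D(j)=\xi(j)\prod_{l\in D}f_l(x_j)\prod_{l=1}^k1_{X\setminus S_l}(x_j).
\]
Each $f_l^D$ vanishes on $F(\xi^D)$, and $\|\xi^D\|\leq1$. It remains to absorb the signs into $\eta$, discard the terms with $\xi^D=0$, and normalize the others.
\end{proof}

\subsection{Models}

\begin{definition}\label{Definition:model}
A \emph{model of degree} $n$ consists of a number $m$, labelled sets $I_0,\ldots,I_n$, contractions $T_k:\ell_2(I_k)\to\ell_2(I_{k-1})$ for $1\leq k\leq n$, and a map $\tau:I_0\sqcup I_n\to\{1,\ldots,m\}$, subject to the following condition. If $T_k(i,j)\neq0$, then $x_i$ and $x_j$ differ in exactly one coordinate; this coordinate is $\tau(i)$ if $k=1$, and it is $\tau(j)$ if $k=n$.
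\end{definition}

The chains of a model are those with rows $I_0$ and columns $I_n$. For a multilinear expression in $f_1,\ldots,f_k$, let $\Alt$ denote its signed sum over all permutations of these variables. Define a linear functional $\phi$ on $\mathsf C_n$ by
\begin{equation}\label{eq:phi}
\begin{split}
\phi[f_1,\ldots,f_n;e_i,e_j]&=\Alt\bigl([f_1,T_1]\cdots[f_n,T_n]\bigr)(i,j)\\
&=\sum_{i=i_0,i_1,\ldots,i_n=j}\ \prod_{k=1}^nT_k(i_{k-1},i_k)\cdot\det\bigl(f_l(x_{i_{k-1}})-f_l(x_{i_k})\bigr)_{l,k}.
\end{split}
\end{equation}
The \emph{defect} of the model is
\[
\inf\{\operatorname{dist}(\bd\gamma,\mathsf N_{n-1}):\gamma\in\mathsf C_n,\ \phi(\gamma)=1\}.
\]
If the defect is small, then every functional $\Lambda$ that satisfies $\Lambda\circ\bd=\phi$ and vanishes on null chains has large norm.

Let $T_k^{(u)}$ be the matrix that keeps only those entries $T_k(i,j)$ for which $x_i$ and $x_j$ differ at the coordinate $u$. For $\sigma\in\{\pm1\}^m$, let $Z_\sigma\in\cF$ be the function $x\mapsto\prod_u\sigma_u^{x(u)}$. Then
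\begin{equation}\label{eq:gauge}
\sum_{u=1}^m\sigma_uT_k^{(u)}=Z_\sigma T_kZ_\sigma .
\end{equation}
Averaging over $\sigma_{t+1},\ldots,\sigma_m$ shows that $\sum_{u\leq t}\sigma_uT_k^{(u)}$ is a contraction for every $t$.

\subsection{Raising the degree}

\begin{proposition}\label{Proposition:models}
For every $n\geq1$ there are models of degree $n$ with arbitrarily small defect.
\end{proposition}

\begin{proof}
For $n=1$ take $m=1$, one row $i$ with label $0$, one column $j$ with label $1$, and $T_1=1$. The chain $\gamma=[1_{\{0\}};e_i,e_j]$ has $\phi(\gamma)=1$, and $\bd\gamma$ is null. So the defect is $0$.

Now suppose that a model of degree $n$ has a chain $\gamma$ with
\[
\phi(\gamma)=1,\qquad \bd\gamma=\beta+\nu,\qquad\|\beta\|\leq\varepsilon,\qquad\nu\in\mathsf N_{n-1}.
\]
Apply Lemma \ref{Lemma:reduced} to $\gamma$ and to $\beta$. Choose one of the two decompositions by a fair coin, choose one of its terms according to the coefficients, and let the data belonging to the other decomposition be zero. (If $\beta=0$, use a zero term with an arbitrary unit column vector.) In this way we can write, on a finite probability space,
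\begin{equation}\label{eq:random}
\gamma=\E[f_1,\ldots,f_n;\eta,\xi],\qquad\beta=\E[f'_1,\ldots,f'_{n-1};\eta',\xi]
\end{equation}
with the \emph{same} random unit vector $\xi$. All the functions have norm at most $1$ and vanish on $F(\xi)$, while
\[
\|\eta\|\leq K:=2\cdot8^n\|\gamma\|,\qquad\|\eta'\|\leq8^n\varepsilon .
\]

\emph{The new model.} Let $N=2^r$. The new cube is $(X\times\{0,1\})^N$. Its points are written $(z_1,y_1,\ldots,z_N,y_N)$ with $z_P\in X$ and $y_P\in\{0,1\}$, and its coordinates are ordered as written. For $0\leq k\leq n$ put
\[
I'_k=\bigsqcup_{P=1}^N\{P\}\times I_n^{P-1}\times I_k\times I_n^{N-P},
\]
and give $(P,j_1,\ldots,j_N)$ the label with $z_Q=x_{j_Q}$ and $y_Q=0$ for all $Q$. For $1\leq k\leq n$, let $T'_k$ act on the $P$-th summand as $T_k$ in the $P$-th tensor factor and as the identity in the others. Let $I'_{n+1}$ be a second copy of $I'_n=\{1,\ldots,N\}\times I_n^N$, in which the label of $(R,j_1,\ldots,j_N)$ is modified by setting $y_R=1$. Finally put
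\[
T'_{n+1}=C\otimes1,\qquad C_{PR}=\frac1{\pi(P-R)}\quad(P\neq R),\qquad C_{PP}=0 .
\]
By Hilbert's inequality $C$ is a contraction. A nonzero entry of $T'_1$ in the row $(P,j_1,\ldots,j_N)$ changes the coordinate $\tau(j_P)$ of $z_P$. A nonzero entry of $T'_{n+1}$ in the column $(R,j_1,\ldots,j_N)$ changes $y_R$. We have therefore defined a model of degree $n+1$. Denote its functional by $\phi'$ and its chain spaces by $\mathsf C'_k$.

\emph{Copies of the old complex.} Take $N$ independent copies of the random data in \eqref{eq:random}, indexed by a subscript $P$. For $f\in\cF$, and for a vector $\theta$ in $\ell_2(I_0)$ or $\ell_2(I_n)$, put
\[
f^{P}=f(z_P)\prod_{Q<P}1_{F(\xi_Q)}(z_Q),\qquad
\theta^{P}=\xi_1\otimes\cdots\otimes\xi_{P-1}\otimes\theta\otimes\xi_{P+1}\otimes\cdots\otimes\xi_N .
\]
Define linear maps $U_{PR}:\mathsf C_k\to\mathsf C'_k$ by
\[
U_{PR}[f_1,\ldots,f_k;e_i,e_j]=\E\bigl[(f_1-f_1(x_j))^{P},\ldots,(f_k-f_k(x_j))^{P};\ e_P\otimes e_i^{P},\ e_R\otimes e_j^{P}\bigr],
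\]
and consider the disjointly supported functions $w_R=y_R\prod_{Q<R}(1-y_Q)$.

On the labels of the rows and columns that occur in this formula, the function $(f-f(x_j))^P$ takes the values $f(x_i)-f(x_j)$ and $0$, respectively, while $w_R$ takes the values $0$ and $1$. Hence $U_{PR}$ commutes with $\bd$, and
\begin{equation}\label{eq:leibniz}
\bd(w_R\wedge U_{PR}\gamma)=-U_{PR}\gamma-w_R\wedge U_{PR}\beta-w_R\wedge U_{PR}\nu .
\end{equation}
In the path sum \eqref{eq:phi} for $\phi'$, the indices outside the $P$-th factor stay fixed, and summing over them gives $\prod_{Q\neq P}\|\xi_Q\|^2=1$. The function $w_R$ changes only at the last step of a path. Expanding the determinant along the corresponding row, we obtain
\begin{equation}\label{eq:value}
\phi'(w_R\wedge U_{PR}\gamma)=(-1)^{n+1}C_{PR}.
\end{equation}
The order of the coordinates shows that
\begin{equation}\label{eq:null}
U_{PR}\gamma\text{ is null if }R\geq P,\qquad w_R\wedge U_{PR}\nu\text{ is null if }R<P .
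\end{equation}
Indeed, in the first case the labels differ at $y_R$, while the functions depend only on $z_1,\ldots,z_P$. In the second case, take a generator of $\mathsf N_{n-1}$ with time $t$. The new labels differ at the coordinate $t$ of $z_P$, and all the functions, including $w_R$, depend only on earlier coordinates.

\emph{Estimates on squares.} We claim that for sets $\mathcal P,\mathcal R\subseteq\{1,\ldots,N\}$ of the same size $\ell$,
\begin{equation}\label{eq:squares}
\Bigl\|\sum_{\mathcal P\times\mathcal R}U_{PR}\gamma\Bigr\|\leq K\ell,\qquad
\Bigl\|\sum_{\mathcal P\times\mathcal R}w_R\wedge U_{PR}\beta\Bigr\|\leq8^n\varepsilon\ell .
\end{equation}
The definition of $U_{PR}$ does not involve the $P$-th copy of the data, so we may use that copy to represent $\gamma$. As $f_{P,l}$ vanishes on $F(\xi_P)$, this gives
\[
U_{PR}\gamma=\E\bigl[f_{P,1}^{P},\ldots,f_{P,n}^{P};\ e_P\otimes\eta_P^{P},\ e_R\otimes\Xi\bigr],\qquad\Xi=\xi_1\otimes\cdots\otimes\xi_N .
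\]
The unit vector $\Xi$ does not depend on $P$. The function $f_{P,l}^P$ is supported on the set where $P$ is the first index with $z_P\notin F(\xi_P)$, and these sets are disjoint. If $\varsigma_{P,l}$ are independent random signs, then $\sum_{\mathcal P\times\mathcal R}U_{PR}\gamma$ is the expectation of
\[
\Bigl[\sum_{P\in\mathcal P}\varsigma_{P,1}f_{P,1}^P,\ldots,\sum_{P\in\mathcal P}\varsigma_{P,n}f_{P,n}^P;\ \sum_{P\in\mathcal P}\varsigma_{P,1}\cdots\varsigma_{P,n}\,e_P\otimes\eta_P^P,\ \sum_{R\in\mathcal R}e_R\otimes\Xi\Bigr].
\]
Here the functions have norm at most $1$, and the two vectors have norms at most $K\sqrt\ell$ and $\sqrt\ell$. This proves the first estimate. The second is proved in the same way from the representation of $\beta$, with further independent signs $\varsigma'_R$, the additional function $\sum_R\varsigma'_Rw_R$, and the column vector $\sum_R\varsigma'_Re_R\otimes\Xi$.

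\emph{The new chain.} Put
\[
\gamma'=\frac1N\sum_{R<P}w_R\wedge U_{PR}\gamma .
\]
The triangle $\{R<P\}$ is the disjoint union of the squares $\mathcal P\times\mathcal R$ in which $\mathcal R$ and $\mathcal P$ are the left and right halves of a dyadic interval. Their sides add up to $rN/2$. On such a square of side $\ell$ the entries of $C$ add up to at least $\ell/(2\pi)$. So $|\phi'(\gamma')|\geq r/(4\pi)$ by \eqref{eq:value}.

By \eqref{eq:leibniz} and \eqref{eq:null}, the chain $\bd\gamma'$ is congruent modulo null chains to
\[
-\frac1N\sum_{P,R=1}^NU_{PR}\gamma-\frac1N\sum_{R<P}w_R\wedge U_{PR}\beta .
\]
The first sum now runs over the full square. By \eqref{eq:squares}, this chain has norm at most $K+8^n\varepsilon r/2$. The defect of the new model is thus at most
\[
\frac{4\pi K}{r}+2\pi\,8^n\varepsilon .
\]
Since $K$ does not depend on $r$, this can be made arbitrarily small by choosing first $\varepsilon$ and then $r$.
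\end{proof}

\section{Configurations}\label{Section:configurations}

In this section and the next two, $A$ has Property LB and Hilbert spaces are complex. We first record the two consequences of Property LB that will be used.

\subsection{Splitting representations}

Fix a separable infinite-dimensional Hilbert space $H$ and a unit vector $\xi_0\in H$. Let $\Rep$ be the space of nondegenerate representations of $A$ on $H$, with the topology of pointwise strong convergence. Let $S(A)$ be the state space with the weak* topology. Both spaces are separable and metrizable. For $\pi\in\Rep$ put $\varphi_\pi=\langle\pi(\cdot)\xi_0,\xi_0\rangle$.

\begin{definition}
Let $J$ be an ideal of $A$. A pair $(\omega,\pi)\in S(A)\times\Rep$ is \emph{admissible} if $\omega$ and $\varphi_\pi$ are pure, $\rho_\omega(J)\neq0$, and $\pi$ vanishes on $J+\ker\rho_\omega$.

Let $X=\{0,1\}^m$ and $0\leq t\leq m$. A \emph{configuration of level} $t$ is a point $(\omega,(\pi_x)_{x\in X})$ of $S(A)\times\Rep^X$ such that:
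\begin{itemize}
\item every pair $(\omega,\pi_x)$ is admissible;
\item $\pi_x=\pi_{x'}$ if $x$ and $x'$ have the same first $t$ coordinates, and $\varphi_{\pi_x}$ and $\varphi_{\pi_{x'}}$ are inequivalent otherwise.
\end{itemize}
\end{definition}

\begin{lemma}\label{Lemma:configurations}
There is an ideal $J$ with the following property. For every $m$ there are nonempty sets $\mathcal C_0,\ldots,\mathcal C_m$ of configurations of levels $0,\ldots,m$ such that, for $1\leq t\leq m$, every neighborhood of a point $(\omega,(\pi_x))\in\mathcal C_{t-1}$ contains a point $(\omega',(\pi'_x))\in\mathcal C_t$ with $\omega'$ inequivalent to $\omega$.
\end{lemma}

\begin{proof}
Take uncountably many inequivalent irreducible representations $\rho$ with large boundary. For each, let $J_\rho$ be the preimage in $A$ of an ideal as in Definition \ref{Definition:LB}. Since $\mathrm{Prim}(A)$ is second countable, there is a countable family of ideals such that every ideal is generated by the members that it contains. Hence, after passing to an uncountable subfamily of the $\rho$'s, a single ideal $J$ satisfies $J\subseteq J_\rho$ and $\rho(J)\neq0$ for all $\rho$.

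Choose a vector state $\omega_\rho$ of each $\rho$. Taking infinite multiples of irreducible representations of $A/J_\rho$, we find uncountably many $\pi\in\Rep$ such that $(\omega_\rho,\pi)$ is admissible and the states $\varphi_\pi$ are pairwise inequivalent. An uncountable separable metrizable space has an uncountable subspace without isolated points, namely its set of condensation points. Taking a countable dense subset of that subspace, we obtain distinct representations $\pi^\rho_k$, for $k\in\N$, that form a set without isolated points. By the same argument, after discarding countably many $\rho$, the set of points $(\omega_\rho,(\pi_k^\rho)_k)\in S(A)\times\Rep^{\N}$ has no isolated points.

Let $\mathcal C_t$ consist of all $(\omega_\rho,(\pi^\rho_{k(x)})_{x\in X})$, where $k:X\to\N$ satisfies $k(x)=k(x')$ if and only if $x$ and $x'$ have the same first $t$ coordinates. To approximate a point of $\mathcal C_{t-1}$ as required, first change the function $k$ with $\rho$ fixed, and then change $\rho$ with $k$ fixed.
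\end{proof}

We fix this ideal $J$ from now on.

\subsection{Approximate intertwiners}

A $J$-\emph{row} is an operator $V:\cH\otimes H\to\cH$ given by a finite sum $\sum_kv_k\otimes\eta_k^*$ with $v_k\in J$ and $\eta_k\in H$, where $\eta^*=\langle\cdot,\eta\rangle$. Its \emph{head} is the element $v=V(\,\cdot\otimes\xi_0)$ of $J$. We abbreviate $1\otimes\pi(a)$ to $\pi(a)$. The next lemma combines excision with quasicentral approximate units, following a pattern familiar from Arveson's proof of Voiculescu's theorem \cite{Arv}.

\begin{lemma}\label{Lemma:intertwiner}
Let $(\omega,\pi)$ be admissible, let $F\subseteq A$ be finite, and let $\kappa>0$. There is a $J$-row $V$ with $\|V\|\leq1$ and head $v$ such that
\[
\|aV-V\pi(a)\|<\kappa\quad(a\in F),\qquad\omega(v^*v)>1-\kappa .
\]
Given finitely many $J$-rows $W$, one can also arrange that $\|W^*V\|<\kappa$ for each of them.
\end{lemma}

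\begin{proof}
Let $(e_\alpha)$ excise $\varphi_\pi$. By Kadison's transitivity theorem, $H_0=\pi(A)\xi_0$ is a closed invariant subspace containing $\xi_0$. Fix a linear map $\xi\mapsto b_\xi$ from $H_0$ to $A$, not necessarily bounded, with $\pi(b_\xi)\xi_0=\xi$. For a finite rank operator $Y=\sum_k\xi_k\otimes\eta_k^*$ from $H$ to $H_0$ put
\[
V_\alpha(Y)=\sum_kb_{\xi_k}e_\alpha\otimes\eta_k^* .
\]
This is linear in $Y$, and $V_\alpha(Y)\pi(a)=V_\alpha(Y\pi(a))$. Excision and (E1) give
\[
\|V_\alpha(Y)^*V_\alpha(Y)-e_\alpha^2\otimes Y^*Y\|\to0,\qquad\|aV_\alpha(Y)-V_\alpha(\pi(a)Y)\|\to0 .
\]
Therefore $\|V_\alpha(Y)\|\to\|Y\|$ and $\|aV_\alpha(Y)-V_\alpha(Y)\pi(a)\|\to\|[\pi(a),Y]\|$.

Take finite rank projections that fix $\xi_0$ and increase to the projection onto $H_0$. Their convex hull contains a quasicentral approximate unit \cite[Section 1]{Arv}. So it contains an operator $Y$ with $\|[\pi(a),Y]\|<\kappa$ for $a\in F$. Note that $\|Y\|=1$ and $Y\xi_0=\xi_0$. For large $\alpha$, the operator $V'=V_\alpha(Y)/\|V_\alpha(Y)\|$ satisfies the first inequality of the lemma, and $v'=V'(\,\cdot\otimes\xi_0)$ satisfies $\|v'^*v'-e_\alpha^2\|<\kappa$.

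As $\pi$ factors through $\rho_\omega$, we have $\|\rho_\omega(e_\alpha)\|=1$. Hence $\|v'\zeta\|^2>1-\kappa$ for some unit vector $\zeta$ in the space of $\rho_\omega$. The restriction of $\rho_\omega$ to $J$ is irreducible. By Kaplansky's density theorem there is a contraction $w\in J$ with $\|v'w\zeta_\omega\|^2>1-\kappa$. Take $V=V'(w\otimes1)$.

For the last assertion, decrease $\kappa$ and add to $F$ the adjoints of the coefficients of each $W$. These lie in $J$, so $\pi$ annihilates them.
\end{proof}

\section{From models to cocycles}\label{Section:cocycles}

We now transplant countably many models into $A$ simultaneously. Fix $n\geq2$, a countable set $L$, and for each $l\in L$ a model of degree $n$ on the cube $\{0,1\}^{m_l}$ and a number $\delta_l\in(0,1/2)$.

\subsection{Nodes}

For each $l$ take a copy of the tree of sequences in $\N$ of length at most $m_l$. A \emph{node} is an element $s$ of the disjoint union of these trees, and $l(s)$ is the index of its tree. When a node is under discussion, $m,\delta,I_k,T_k,\tau$ refer to its tree. The \emph{signs} of $s$ are $\sigma_u=(-1)^{s(u)}$ for $u\leq|s|$.

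To each node $s$ of length $t$ we will attach a configuration $\mathfrak c_s=(\omega_s,(\pi_{s,x})_x)\in\mathcal C_t$, a positive contraction $g_s\in\widetilde A$, and $J$-rows $V_{s,i}$ with heads $v_{s,i}$, for $i\in I_0\sqcup I_n$. We always let $V_{s,i}=0$ if $\tau(i)>t$, and $V_{s,i}=V_{p,i}$ if $\tau(i)<t$ and $p$ is the parent of $s$. The indices with $\tau(i)=t$ are called \emph{new} at $s$. Let $\mathcal N$ be the set of pairs $(s,i)$ with $i$ new at $s$, and let
\[
\mathbb V=(V_{s,i})_{(s,i)\in\mathcal N}:\cH\otimes H\otimes\ell_2(\mathcal N)\to\cH .
\]

\subsection{The cochains of a node}

Suppose that the configuration and the rows of a node $s$ of length $t$ have been chosen, and let $g\in\widetilde A$. Put $\cH_0=\cH_n=\cH$, with the given action of $A$. For $0<k<n$, let $A$ act on
\[
\cH_k=\cH\otimes H\otimes\ell_2(I_k)\qquad\text{by}\qquad1\otimes\bigoplus_{i\in I_k}\pi_{s,x_i}.
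\]
This action is trivial on the first tensor factor. Let $\mathbf V_s=(V_{s,i})_{i\in I_0}$ and $\mathbf W_s=(V_{s,j})_{j\in I_n}$. For $u\leq t$ define $S_k^u:\cH_k\to\cH_{k-1}$ by
\[
S_1^u=\sigma_u\mathbf V_s(1\otimes1\otimes T_1^{(u)}),\qquad
S_k^u=\sigma_u\,1\otimes1\otimes T_k^{(u)}\quad(1<k<n),\qquad
S_n^u=\sigma_u(g\otimes1\otimes T_n^{(u)})\mathbf W_s^* .
\]
For $\mathbf u\in\{1,\ldots,t\}^n$, let $k=k(\mathbf u)$ be the first position at which $\mathbf u$ attains its minimum. Summing over all such $\mathbf u$, put
\begin{align*}
\Phi_s^g(a_1,\ldots,a_n)&=\sum_{\mathbf u}[a_1,S_1^{u_1}]\cdots[a_n,S_n^{u_n}],\\
\Psi_s^g(a_1,\ldots,a_{n-1})&=\sum_{\mathbf u}(-1)^{k-1}[a_1,S_1^{u_1}]\cdots[a_{k-1},S_{k-1}^{u_{k-1}}]\,S_k^{u_k}\,[a_k,S_{k+1}^{u_{k+1}}]\cdots[a_{n-1},S_n^{u_n}].
\end{align*}
Both are linear in $g$, and both are zero when $s$ is a root. The Leibniz rule for cup products gives $\partial\Psi_s^g=\Phi_s^g$.

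On expanding the commutators and the $J$-rows, each value of $\Phi_s^g$ or $\Psi_s^g$ becomes a finite sum
\begin{equation}\label{eq:finite-sum}
\sum_q\lambda_q\,y_q\,g\,y'_q .
\end{equation}
Here $y_q,y_q'\in J$ depend neither on $g$ nor on the configuration. The scalars $\lambda_q$ are matrix coefficients of products of operators $\pi_{s,x}(a)$, so they depend continuously on the configuration. In particular, $\Phi_s^g$ and $\Psi_s^g$ take values in $A$.

\subsection{The construction}

Enumerate the nodes other than the roots so that parents precede their children. Fix increasing finite self-adjoint sets $F_r$ whose union is dense in the unit ball of $A$, and a compatible metric on each space $S(A)\times\Rep^X$.

\begin{lemma}\label{Lemma:construction}
The data can be chosen so that the following hold.
\begin{enumerate}
\item $\mathbb V$ is a contraction.
\item $\omega_s(v_{s,i}^*v_{s,i})>1-\delta$ whenever $\tau(i)\leq|s|$.
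\item $g_s=1$ at the roots, $\omega_s(g_s)>1-\delta$ for all $s$, and $\sum_sg_s\leq g_p$ for every finite set of children $s$ of a node $p$.
\item If $s$ is the $r$-th node and $p$ is its parent, then the distance from $\mathfrak c_s$ to $\mathfrak c_p$ and the numbers
\[
\|aV_{s,i}-V_{s,i}\pi_{p,x_i}(a)\|,\qquad\|V_{s,i}^*V_{s,j}\|,\qquad\|(\Phi_s^g-\Phi_p^g)(\mathbf a)\|,\qquad\|(\Psi_s^g-\Psi_p^g)(\mathbf a)\|
\]
are at most $2^{-r}$. Here $i$ is new at $s$, $j\neq i$ is new at $s$, all arguments come from $F_r$, and $\|g\|\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each root an arbitrary configuration in $\mathcal C_0$, and proceed along the enumeration. For a node $p$ that has been treated, let $h_p$ be $g_p$ minus the sum of the $g_s$ over the children of $p$ treated so far. We maintain that $h_p\geq0$, that $\omega_p(h_p)>1-\delta$, and that the part of $\mathbb V$ chosen so far has norm strictly less than $1$. Let $s$ be the $r$-th node, $t$ its length, and $p$ its parent.

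\emph{The rows.} Fix $\vartheta\in(0,1)$ with $\vartheta^2>1-\delta$. For each new index $i$ in turn, let $V_{s,i}=\vartheta V$, where $V$ is given by Lemma \ref{Lemma:intertwiner} for the pair $(\omega_p,\pi_{p,x_i})$, the set $F_r$, and all earlier rows. If $\mathbb V'$ is the part of $\mathbb V$ already chosen, then
\[
\|(\mathbb V',\vartheta V)\|^2\leq\max\{\|\mathbb V'\|^2,\vartheta^2\}+\|\mathbb V'^*V\|.
\]
So for small enough $\kappa$ the norm stays below $1$, the two estimates on rows in (4) hold, and $\omega_p(v_{s,i}^*v_{s,i})>1-\delta$.

Evaluate the formulas for $\Phi_s^g$ and $\Psi_s^g$ provisionally with $\mathfrak c_p$ in place of $\mathfrak c_s$. The terms with $\max\mathbf u<t$ add up to $\Phi_p^g$ and $\Psi_p^g$. Every other term contains a commutator $[a,S_k^t]$. For $\Psi_s^g$ this is because $n\geq2$, so that the maximum of $\mathbf u$ is attained at some position other than $k(\mathbf u)$.

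If $T_k^{(t)}(i,j)\neq0$, then $\pi_{p,x_i}=\pi_{p,x_j}$, because $\mathfrak c_p$ has level $t-1$. Hence $[a,S_k^t]=0$ for $1<k<n$. For $k=1$ and $k=n$ only new rows occur in $S_k^t$, by Definition \ref{Definition:model}. In these cases $[a,S_k^t]$ is as small as we wish for $a\in F_r$. By taking the tolerances $\kappa$ small enough, we obtain the last two estimates of (4) for the provisional cochains, with $2^{-r-1}$ in place of $2^{-r}$.

\emph{The configuration.} By Lemma \ref{Lemma:configurations}, there is $\mathfrak c_s\in\mathcal C_t$ arbitrarily close to $\mathfrak c_p$ with $\omega_s$ inequivalent to $\omega_p$. If it is close enough, then (4) holds by \eqref{eq:finite-sum}, condition (2) holds at $s$, and $\omega_s(h_p)>1-\delta$.

\emph{The weight.} The representations $\rho_{\omega_s}$ and $\rho_{\omega_p}$ are disjoint. By Kaplansky's density theorem, there are positive contractions $e\in A$ that converge strongly to $1$ in the first and to $0$ in the second. For a suitable such $e$, the element $g_s=h_p^{1/2}eh_p^{1/2}$ satisfies $g_s\leq h_p$, $\omega_s(g_s)>1-\delta$, and $\omega_p(h_p-g_s)>1-\delta$. This completes the step.
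\end{proof}

For a bounded family $\mathbf z=(z_l)_{l\in L}$ of scalars, consider the series
\[
\Phi_{\mathbf z}=\sum_sz_{l(s)}\bigl(\Phi_s^{g_s}-\Phi_{p(s)}^{g_s}\bigr),
\]
where $s$ runs through the enumeration and $p(s)$ is the parent of $s$.

\begin{proposition}\label{Proposition:cocycles}
The series converges pointwise in norm to a cocycle, and $\|\Phi_{\mathbf z}\|\leq2^n\|\mathbf z\|_\infty$. The linear map $\mathbf z\mapsto\Phi_{\mathbf z}$ is continuous on bounded sets for the topologies of pointwise convergence. If $\sup_l|z_l|m_l^n<\infty$, then $\Phi_{\mathbf z}$ is a coboundary.
\end{proposition}

\begin{proof}
Let $h_s^r$ be the value of $h_s$ after $r$ steps of the construction. By linearity in $g$, the $r$-th partial sum equals $\sum_sz_{l(s)}\Phi_s^{h_s^r}$, summed over the first $r$ nodes. The elements $h_s^r$ are positive, and within each tree they add up to at most $1$.

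Let $a_1,\ldots,a_n$ be contractions. In the definition of $\Phi_s^g$, carry out the sum over each $u_k$ inside its commutator, and recall that $\sum_{u\leq t}\sigma_uT_k^{(u)}$ is a contraction. Expanding the $n$ commutators, we write the value of the $r$-th partial sum as a sum of $2^n$ terms of the form
\begin{equation}\label{eq:expansion}
\pm\,y\,\mathbb V\Bigl(\sum_sz_{l(s)}\,h_s^r\otimes M_s\Bigr)\mathbb V^*\,y',\qquad y\in\{1,a_1\},\quad y'\in\{1,a_n\}.
\end{equation}
Here $M_s$ is a contraction on $H\otimes\ell_2(\mathcal N)$, supported on the coordinates that belong to the tree of $s$. The operator in parentheses is therefore block diagonal with respect to the trees. Since
\[
h\otimes M=(h^{1/2}\otimes1)(1\otimes M)(h^{1/2}\otimes1),
\]
its $l$-th block has norm at most $|z_l|$. Thus the partial sums have norm at most $2^n\|\mathbf z\|_\infty$.

For arguments in $\bigcup_rF_r$ the series converges absolutely, uniformly for $\mathbf z$ in a bounded set, by Lemma \ref{Lemma:construction}(4). Together with the norm bound, this gives pointwise convergence everywhere and the continuity assertion. The limit is a cocycle because the partial sums are.

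The same argument applies to the series with $\Psi$ in place of $\Phi$. This time we estimate each of the at most $m_l^n$ values of $\mathbf u$ separately, and group the terms according to the four choices of outer factors. The partial sums then have norm at most $2^{n+1}\sup_l|z_l|m_l^n$. If this number is finite, they converge pointwise to a primitive of $\Phi_{\mathbf z}$.
\end{proof}

\section{From primitives to chains}\label{Section:primitives}

We show next that a primitive of $\Phi_{\mathbf z}$ induces a functional on the chains of each model, and that this functional almost vanishes on null chains. The outcome is the following estimate.

\begin{proposition}\label{Proposition:lower-bound}
Consider a model of degree $n\geq2$ with defect less than $\varepsilon$. There is $\delta\in(0,1/2)$, depending only on the model and on $\varepsilon$, with the following property. Suppose that in Section \ref{Section:cocycles} the index $l$ carries this model and $\delta_l=\delta$. If $\|\mathbf z\|_\infty\leq1$ and $\Phi_{\mathbf z}=\partial\psi$, then
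\[
|z_l|\leq\varepsilon\,(1+2^nn!\,\|\psi\|).
\]
\end{proposition}

For the rest of the section we fix $l$, $\mathbf z$ and $\psi$ as in the statement, leaving $\delta=\delta_l$ unspecified, and we work in the $l$-th tree. We write $y\approx y'$ if $\|y-y'\|$ is bounded by a quantity that depends only on the model and on $\delta$, and tends to $0$ with $\delta$.

\subsection{Test vectors}

For a node $s$ put $\zeta_{s,i}=v_{s,i}\zeta_{\omega_s}$. If $\tau(i)\leq|s|$, let $e_{s,i}\in\ell_2(\mathcal N)$ be the basis vector of the coordinate at which $V_{s,i}$ occurs in $\mathbb V$. The unit vector $\theta=\zeta_{\omega_s}\otimes\xi_0\otimes e_{s,i}$ satisfies $\mathbb V\theta=\zeta_{s,i}$. By Lemma \ref{Lemma:construction}(1) and (2),
\[
\|(1-\mathbb V^*\mathbb V)\theta\|^2\leq\langle(1-\mathbb V^*\mathbb V)\theta,\theta\rangle<\delta .
\]
Hence
\begin{equation}\label{eq:coordinates}
\mathbb V^*\zeta_{s,i}\approx\zeta_{\omega_s}\otimes\xi_0\otimes e_{s,i}.
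\end{equation}
In particular, the vectors $\zeta_{s,i}$ with $\tau(i)\leq|s|$ are approximately orthonormal. For $d\in A$ define the matrix
\[
\Gamma_s(d)=\bigl(\langle d\zeta_{s,j},\zeta_{s,i}\rangle\bigr)_{i\in I_0,\,j\in I_n}=\bigl(\omega_s(v_{s,i}^*dv_{s,j})\bigr)_{i\in I_0,\,j\in I_n}.
\]
Its operator norm is at most $\|d\|$, because $\mathbb V$ is a contraction.

\begin{lemma}\label{Lemma:continuity}
As $s$ runs through the children of a node $p$, we have $\Gamma_s(d)\to\Gamma_p(d)$, uniformly for $d$ in compact subsets of $A$.
\end{lemma}

\begin{proof}
The maps $\Gamma_s$ are contractive, so it suffices to consider one element $d$ and one entry $(i,j)$. By Lemma \ref{Lemma:construction}(4) and density, $\omega_s\to\omega_p$, and for new indices
\begin{equation}\label{eq:asymptotic}
\|aV_{s,i}-V_{s,i}\pi_{p,x_i}(a)\|\to0\qquad(a\in A).
\end{equation}
If neither $i$ nor $j$ is new, the heads do not depend on $s$, and the claim follows from $\omega_s\to\omega_p$.

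Otherwise the entry of $\Gamma_p(d)$ is $0$. If only $j$ is new, apply \eqref{eq:asymptotic} for $j$ to the element $a=v_{p,i}^*d$ of $J$. This gives $\|v_{p,i}^*dv_{s,j}\|\to0$. The case in which only $i$ is new follows by taking adjoints. If both are new, use \eqref{eq:asymptotic} with $a=d$, together with $\|V_{s,i}^*V_{s,j}\|\to0$.
\end{proof}

The \emph{test vectors} at a node $s$ of length $t$ are the following. Each lies in an irreducible representation of $A$ and carries a label in $\{0,1\}^t$.
\begin{itemize}
\item The vectors $\zeta_{s,i}$ with $\tau(i)\leq t$, in the representation $\rho_{\omega_s}$. The label is the restriction of $x_i$.
\item One vector for each element of $\{0,1\}^t$, labelled by that element: the vector $\xi_0$ in the cyclic subrepresentation of $\pi_{s,x}$ that it generates, where $x$ is any extension of the label.
\end{itemize}
The representations of the second kind are pairwise inequivalent. They are also inequivalent to $\rho_{\omega_s}$, since they vanish on $J$.

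\subsection{Almost commuting elements}

Let $b_1,\ldots,b_t\in A$ be positive contractions. Put $b_{u,1}=b_u$ and $b_{u,0}=1-b_u$, and define $\mu:\cF_t\to A$ by
\[
\mu(f)=\sum_{x\in\{0,1\}^t}\bigl(f(x)-f(0)\bigr)K_x^*K_x,\qquad K_x=b_{t,x(t)}^{1/2}\cdots b_{1,x(1)}^{1/2}.
\]
Since $\sum_xK_x^*K_x=1$, we have $\|\mu\|\leq2$. The map $\mu$ has self-adjoint values and annihilates constants. For $t'<t$, its restriction to $\cF_{t'}$ is the map defined by $b_1,\ldots,b_{t'}$.

\begin{lemma}\label{Lemma:readers}
To every $\sigma\in\{\pm1\}^t$, for $0\leq t\leq m$, one can assign a node $s(\sigma)$ with signs $\sigma$ and, if $t\geq1$, a positive contraction $b_\sigma\in A$, so that the following hold. Write $s=s(\sigma)$ and $b_u=b_{\sigma|u}$, and let $\mu_\sigma$ be the map defined by $b_1,\ldots,b_t$.
\begin{enumerate}
\item $[b_u,b_{u'}]\approx0$ for $u,u'\leq t$.
\item $b_u\theta\approx x(u)\theta$ for $u\leq t$ and every test vector $\theta$ at $s$ with label $x$.
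\item If $t\geq1$, then $s$ is a child of $p=s(\sigma|t-1)$, and $\|\Gamma_s(d)-\Gamma_p(d)\|\leq\delta$ whenever $d=\psi(\mu_\sigma f_1,\ldots,\mu_\sigma f_{n-1})$ with $f_1,\ldots,f_{n-1}$ in the unit ball of $\cF_{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with the root, and suppose that $p$ and $b_1,\ldots,b_{t-1}$ have been chosen. The elements $d$ in (3) are already determined, and they form a compact set. By Lemma \ref{Lemma:continuity}, (3) holds for all but finitely many children $s$ of $p$.

For all but finitely many children, (2) also holds for $u<t$, with the error increased by at most $\delta$. For the vectors $\xi_0$ this follows from $\pi_{s,x}\to\pi_{p,x}$. For $\zeta_{s,i}$ with $\tau(i)<t$ it follows from $\omega_s\to\omega_p$. For a new index $i$, \eqref{eq:asymptotic} gives
\[
\limsup_s\|(b_u-x_i(u))v_{s,i}\|\leq\|(\pi_{p,x_i}(b_u)-x_i(u))\xi_0\|.
\]
Since $p$ has infinitely many children of each sign, we can fix such a child $s$ with last sign $\sigma_t$.

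It remains to choose $b_t$. Each test vector $\theta$ at $s$ has norm $\approx1$, and after normalization it defines a pure state. Let $e_\theta$ be an element far along a net that excises this state. If $x$ is the label of $\theta$, then (E1) gives $(b_u-x(u))e_\theta\approx0$ for $u<t$, and hence $[b_u,e_\theta]\approx0$. By (E2) and approximate orthonormality, $e_\theta\theta=\theta$ and $e_\theta\theta'\approx0$ for every other test vector $\theta'$.

Let $e$ be the sum of the $e_\theta$ over the test vectors whose label has last coordinate $1$. Then $[b_u,e]\approx0$ for $u<t$, and $e\theta\approx x(t)\theta$ for every test vector $\theta$ with label $x$. The norm of $e$ is bounded in terms of the model. By polynomial approximation, $b_t=\min\{e,1\}$ has the same two properties.
\end{proof}

\subsection{Proof of Proposition \ref{Proposition:lower-bound}}

Let $\sigma\in\{\pm1\}^m$ and $s=s(\sigma)$. All functions below lie in the unit ball of $\cF$. By Lemma \ref{Lemma:readers} and polynomial approximation,
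\begin{equation}\label{eq:eigen}
[\mu_\sigma f,\mu_\sigma f']\approx0,\qquad(\mu_\sigma f)\theta\approx\bigl(f(x)-f(0)\bigr)\theta
\end{equation}
for every test vector $\theta$ at $s$ with label $x$.

We first claim that
\begin{equation}\label{eq:recover}
\Gamma_s\bigl(\Phi_{\mathbf z}(\mu_\sigma f_1,\ldots,\mu_\sigma f_n)\bigr)\approx z_l\,Z_\sigma[f_1,T_1]\cdots[f_n,T_n]Z_\sigma .
\end{equation}
Take a partial sum that includes the node $s$, and compute the $(i,j)$ entry of each term \eqref{eq:expansion}. By \eqref{eq:eigen}, the outer factors $y$ and $y'$ act approximately as scalars on $\zeta_{s,i}$ and $\zeta_{s,j}$. By \eqref{eq:coordinates}, the remaining matrix coefficient is approximately
\[
z_l\sum_{s'}\omega_s(h_{s'}^r)\,\langle M_{s'}(\xi_0\otimes e_{s,j}),\xi_0\otimes e_{s,i}\rangle,
\]
where $s'$ runs over the nodes of the $l$-th tree in the partial sum. Since $s$ has no children, $h_s^r=g_s$. So the weight of $s'=s$ exceeds $1-\delta$, and the other weights add up to less than $\delta$.

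The operator $M_s$ is, up to the inclusions of coordinates, a product of the matrices \eqref{eq:gauge} and of operators $\bigoplus_{i'}\pi_{s,x_{i'}}(\mu_\sigma f)$. By \eqref{eq:eigen}, the latter act on $\xi_0\otimes\ell_2(I_k)$ approximately as the diagonal matrix $f-f(0)$. Adding the $2^n$ terms reassembles the commutators $[f_k,Z_\sigma T_kZ_\sigma]$. The errors do not depend on $r$, so \eqref{eq:recover} follows.

For a $k$-cochain $\chi$ on $A$, define a real-linear map $\Lambda_\chi:\mathsf C_k\to\mathbb C$ by
\[
\Lambda_\chi[f_1,\ldots,f_k;\eta,\xi]=2^{-m}\sum_{\sigma\in\{\pm1\}^m}\Alt\,\bigl\langle Z_\sigma\,\Gamma_{s(\sigma)}\bigl(\chi(\mu_\sigma f_1,\ldots,\mu_\sigma f_k)\bigr)Z_\sigma\,\xi,\eta\bigr\rangle .
\]
It has norm at most $2^kk!\,\|\chi\|$. We compare the following functionals on finite-dimensional spaces that depend only on the model.

(a) By \eqref{eq:recover} and \eqref{eq:phi}, $\Lambda_{\Phi_{\mathbf z}}\approx z_l\phi$.

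(b) We have $(1+\|\psi\|)^{-1}(\Lambda_{\partial\psi}-\Lambda_\psi\circ\bd)\approx0$. Indeed, after antisymmetrization the middle terms of \eqref{eq:coboundary} combine in pairs into values of $\psi$ with a commutator in one argument. These are small by \eqref{eq:eigen}. With $a_k=\mu_\sigma f_k$, the two outer terms give
\[
\sum_{k=1}^n(-1)^{k-1}\bigl[a_k,\Alt\psi(a_1,\ldots,\widehat{a_k},\ldots,a_n)\bigr].
\]
By \eqref{eq:eigen}, in the $(i,j)$ entry the commutator with $a_k$ acts approximately as multiplication by $f_k(x_i)-f_k(x_j)$. This is the formula for $\bd$.

(c) The restriction of $\Lambda_\psi$ to $\mathsf N_{n-1}$ is $\approx0$. Indeed, suppose that $f_1,\ldots,f_{n-1}\in\cF_{t-1}$ and $x_i(t)\neq x_j(t)$. The element $d=\psi(\mu_\sigma f_1,\ldots,\mu_\sigma f_{n-1})$ depends only on $\sigma_1,\ldots,\sigma_{t-1}$. By Lemma \ref{Lemma:readers}(3), applied at the times $t,\ldots,m$, the matrix $\Gamma_{s(\sigma)}(d)$ is within $m\delta$ of $\Gamma_{s(\sigma|t-1)}(d)$. The latter does not depend on $\sigma_t$. On the other hand, the factor $Z_\sigma(x_i)Z_\sigma(x_j)$ changes sign with $\sigma_t$. So the average of the $(i,j)$ entries has absolute value at most $m\delta$.

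Now fix $\gamma$ with $\phi(\gamma)=1$ and $\bd\gamma=\beta+\nu$, where $\|\beta\|<\varepsilon$ and $\nu$ is null. These chains depend only on the model and on $\varepsilon$. Since $\Phi_{\mathbf z}=\partial\psi$, statements (a)--(c) show that, for all small enough $\delta$,
\[
|z_l-\Lambda_\psi(\beta)|\leq\varepsilon(1+\|\psi\|).
\]
As $|\Lambda_\psi(\beta)|\leq2^{n-1}(n-1)!\,\|\psi\|\,\varepsilon$, the proposition follows.\qed

\section{Nonvanishing}\label{Section:nonvanishing}

It remains to put the three propositions together.

\begin{theorem}\label{Theorem:main}
Let $A$ be a separable C*-algebra with Property LB. Then $H^n(A,A)\neq0$ for every $n\geq1$. Moreover, for every $n\geq2$:
\begin{enumerate}
\item the vector space $H^n(A,A)$ has dimension $2^{\aleph_0}$;
\item the coboundaries are not norm-closed in $Z^n(A,A)$;
\item $E_1$ is continuously reducible to the relation of being cohomologous on the unit ball of $Z^n(A,A)$.
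\end{enumerate}
\end{theorem}

\begin{proof}
The algebra $A$ has a nonsimple primitive quotient, so $H^1(A,A)\neq0$ by \cite{AP,Ell}.

Let $n\geq2$ and $L=\N\times\N$. For each $k$, Proposition \ref{Proposition:models} gives a model of degree $n$ with defect less than $1/k$. Attach it to all the indices $(k,k')$, together with the number $\delta$ that Proposition \ref{Proposition:lower-bound} provides for $\varepsilon=1/k$. Carry out the construction of Section \ref{Section:cocycles}. For $\|\mathbf z\|_\infty\leq1$ we then have two implications.
\begin{itemize}
\item If there is $k_0$ such that $z_{k,k'}=0$ whenever $k\geq k_0$, then $\Phi_{\mathbf z}$ is a coboundary, by Proposition \ref{Proposition:cocycles}.
\item If $\Phi_{\mathbf z}$ is a coboundary, then $\sup_{k,k'}k|z_{k,k'}|<\infty$, by Proposition \ref{Proposition:lower-bound}.
\end{itemize}
For $\mathbf z,\mathbf z'\in\{0,1\}^{\N\times\N}$, it follows that $\Phi_{\mathbf z}-\Phi_{\mathbf z'}$ is a coboundary if and only if $\mathbf z\mathrel{E_1}\mathbf z'$. Thus $\mathbf z\mapsto2^{-n}\Phi_{\mathbf z}$ is the reduction in (3).

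If $z_{k,k'}=k^{-1/2}$, then $\Phi_{\mathbf z}$ is not a coboundary, but it is the norm limit of the coboundaries obtained by truncating in $k$. This proves (2).

For (1), take an almost disjoint family of $2^{\aleph_0}$ infinite sets $D\subseteq\N$. By the second implication, the cocycles $\Phi_{1_{D\times\N}}$ are linearly independent modulo coboundaries. As $A$ is separable, there are only $2^{\aleph_0}$ cochains.
\end{proof}

\begin{remark}
The expansion \eqref{eq:expansion} and its estimate remain valid for matrices over $A$, so the cocycles $\Phi_{\mathbf z}$ are completely bounded. Proposition \ref{Proposition:lower-bound} excludes all bounded primitives. Hence, under Property LB, the completely bounded cohomology $H^n_{\mathrm{cb}}(A,A)$ of \cite{CES} is also nonzero for all $n\geq2$, and so is its image in $H^n(A,A)$.
\end{remark}

\begin{corollary}\label{Corollary:examples}
Each of the unital C*-algebras $C^*(\mathbb F_2)$, $C^*(\mathbb Z\wr\mathbb Z)$, $C([0,1],\mathcal T)$ and $(\mathcal K+\mathbb C1)\otimes M_{2^\infty}$ has nonzero Hochschild cohomology with coefficients in itself in every positive degree.
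\end{corollary}

\begin{proof}
All four have Property LB by Proposition \ref{Proposition:examples}.
\end{proof}

\begin{corollary}\label{Corollary:Z-stable}
Let $A$ be a separable $\mathcal Z$-stable C*-algebra. If $H^n(A,A)=0$ for some $n\geq1$, then $\mathrm{Prim}(A)$ is $T_1$. If $A$ is in addition primitive, then it is simple.
\end{corollary}

\begin{proof}
If $\mathrm{Prim}(A)$ is not $T_1$, then $A\cong A\otimes\mathcal Z$ has Property LB by Proposition \ref{Proposition:examples}(3).
\end{proof}

A group with a Polish cover is a quotient $G/N$, where $G$ is a Polish group and the normal subgroup $N$ is the image of a Polish group under a continuous homomorphism \cite[Section 2]{Lu}. For any separable $A$, evaluating derivations along a dense sequence embeds $H^1(A,A)$ into such a group, namely the quotient of $A^{\N}$ by a continuous image of $A$. In higher degrees this can fail.

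\begin{corollary}\label{Corollary:cover}
Let $A$ be a separable C*-algebra with Property LB, and let $n\geq2$. The relation of being cohomologous on the unit ball of $Z^n(A,A)$ is not Borel reducible to the orbit equivalence relation of a Borel action of a Polish group. In particular, no injection of $H^n(A,A)$ into a group with a Polish cover lifts to a Borel map on this ball.
\end{corollary}

\begin{proof}
Combine Theorem \ref{Theorem:main}(3) with the Kechris--Louveau theorem. For the second assertion, the cosets of $N$ in $G$ are the orbits of a continuous action of a Polish group.
\end{proof}

\end{document}
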